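\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\Vol}{{\rm Vol}\,}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\II}{{\rm II}}
\newcommand{\bR}{{\bf R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Critical integral bounds on curvature when the Ricci curvature is bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the amount of curvature which a Riemannian manifold must contain if it is close to a singular cone. Chen and Donaldson \cite{CD} obtained a lower bound at the critical exponent, for certain flat cones and bounded Ricci curvature, and suggested that a lower bound on the Ricci curvature might suffice. We show that it does, for every cone. The result comes from an inequality between volume and curvature whose constants depend only on the dimension.

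Let $2\leq k\leq n$ and let $m$ be the integer part of $k/2$. Consider a cone $Z=C(Y)\times\bR^{n-k}$, where $Y$ is a compact length space, and let $B_{Z}$ be the unit ball about its vertex. The {\it density} of $Z$ is $\theta=\cH^{n}(B_{Z})/\omega_{n}$, where $\cH^{n}$ is Hausdorff measure and $\omega_{n}$ is the volume of the Euclidean unit ball. For instance, if $\Gamma\subset O(k)$ is any finite group then $(\bR^{k}/\Gamma)\times\bR^{n-k}$ has density $1/|\Gamma|$. Throughout, $(X,g)$ is a complete connected Riemannian $n$-manifold, and Gromov-Hausdorff approximations between balls respect their centres.

\begin{thm}
Suppose $0<\theta\leq\theta_{0}<1$. There are $\zeta=\zeta(n,\theta_{0})>0$ and $\delta=\delta(n,Z)>0$ with the following property. If $\Ric\geq-(n-1)$ and $d_{GH}(B(x_{0},1),B_{Z})<\delta$ then
$$\int_{B(x_{0},1)}|\Riem|^{m}\geq\zeta\,\theta .$$
In particular, for $Z=(\bR^{k}/\Gamma)\times\bR^{n-k}$ with $\Gamma$ non-trivial, the integral is at least $\zeta(n)/|\Gamma|$.
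\end{thm}

To state the underlying inequality, put
$$\Theta(x,r)=\frac{\Vol B(x,r)}{\omega_{n}r^{n}},\qquad \|T\|_{p,U}=\Big(\frac{1}{\Vol U}\int_{U}|T|^{p}\Big)^{1/p}.$$
All our norms are averaged in this way.

\begin{thm}
Let $2\leq 2m\leq n$ and $\ell=\max(n-2m-1,0)$. There is a constant $C=C(n)$, and for each $\epsilon>0$ a $\delta=\delta(n,\epsilon)>0$, such that if
\begin{itemize}
\item[(a)] $\Ric\geq-\delta$,
\item[(b)] $\Theta(x_{0},2)\geq(1-\delta)\,\Theta(x_{0},1)$,
\item[(c)] $B(x_{0},\delta^{-1})$ is within Gromov-Hausdorff distance $\delta$ of a ball of the same radius in $\bR^{\ell}\times W$, for some length space $W$,
\end{itemize}
then
$$1-\Theta(x_{0},1)\leq C\,\|\Riem\|_{m,B(x_{0},1)}+\epsilon .$$
\end{thm}

There is no non-collapsing hypothesis in Theorem 2. The exponent $m$, the number $\ell$ and the linear dependence on the curvature are all optimal. So is the normalisation by volume, at least for $m\geq3$ (see Section 6).

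As an application we bound the size of the whole singular set of a limit space, that is, the set of points with a non-Euclidean tangent cone.

\begin{thm}
Let $4\leq2m\leq n$ and let $(X_{\infty},x_{\infty})$ be a non-collapsed limit of $n$-manifolds $(X_{i},x_{i})$ with $\Ric\geq-(n-1)$. Its singular set $S$ satisfies
$$\cH^{n-2m}(S\cap B(x_{\infty},1))\leq C(n)\,\liminf_{i\to\infty}\|\Riem\|_{m,B(x_{i},1)}^{m}.$$
\end{thm}

The main theorem of \cite{CD} is the case of Theorem 1 in which $|\Ric|\leq n-1$ and $\Gamma\subset SO(k)$ acts freely on the sphere, with $\zeta$ depending on a non-collapsing constant. Earlier, Cheeger, Colding and Tian \cite{CCT} and Cheeger \cite{C} had obtained results at the exponent $m$ for $m=1$, for K\"ahler metrics, and for many groups $\Gamma$. For general cones and $m\geq2$, Cheeger's argument needs only a lower Ricci bound but requires an exponent strictly greater than $m$; see also Qian \cite[Theorem 3.2 and Remark 3.3]{Q}. Theorem 2 supplies the endpoint.

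When $k=n$ there are related gap theorems for complete manifolds with $\Ric\geq0$, proved with the Ricci flow by Chan and Lee \cite{CL} and by Martens \cite{M}. The threshold in \cite{M} is linear in the volume ratio, like ours, and Martens asks whether this is optimal. We do not settle that question: the examples showing that the factor $\theta$ in Theorem 1 is needed are not flat cones, and we do not know the true order in $|\Gamma|$. Regarding Theorem 3, the bound $\dim S\leq n-2m$ is in \cite{C}. Measure bounds depending on a lower volume bound are known for the quantitative strata \cite{CJN}, and for $S$ itself, in codimension four, when the Ricci curvature is bounded \cite{JN}.

The outline of our proof is that of \cite{CCT} and \cite{C}. One slices $X$ into closed manifolds of dimension $2m$, which would be round spheres if $X$ were Euclidean. They are boundaries, so their Euler characteristics are even. If the curvature is small, the Chern-Gauss-Bonnet formula should make these Euler characteristics close to $2\Theta(x_{0},1)$, forcing $\Theta(x_{0},1)$ to be close to $1$. The difficulty is to control the second fundamental form of the slices. Above the critical exponent the gradients of the slicing functions stay almost orthogonal, and of definite length, along most slices. At the critical exponent that estimate is lost.

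Our central point is that one can do without it. At a point where the curvature is small at every scale (the notion on which \cite{CD} is also built) we bound the {\it ratio} $|\nabla^{2}w|/|\nabla w|$, for each linear combination $w$ of the slicing functions, by the square root of a maximal function of the curvature. The gradient may become very small, but the Hessian then becomes small with it.

Section 2 reduces Theorem 2, for $m\geq2$, to this estimate, which is proved in Section 3. Section 4 contains the remaining proofs, apart from the case $m=1$, which is treated in Section 5. We rely throughout on the foundational work of Cheeger and Colding.

\section{Set up and strategy}

The letters $C,c$ denote positive constants depending only on $n$, and $\Delta$ is the trace of $\nabla^{2}$, on functions or tensors. When $\Ric\geq-(n-1)$ we have the following standard facts for $0<s\leq r\leq2$.
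\begin{itemize}
\item {\it Doubling}: $\Vol B(x,r)\leq C(r/s)^{n}\,\Vol B(x,s)$.
\item {\it The Poincar\'e inequality} \cite{B}: $\|v-\bar v\|_{1,B(x,r)}\leq Cr\|\nabla v\|_{1,B(x,r)}$, where $\bar v$ is the mean of $v$ over the ball.
\item {\it The mean value inequality} \cite{LS,SC}: if $v\geq0$ and $\Delta v\geq-(n-1)v$ weakly on $B(x,r)$, then $v\leq C\|v\|_{1,B(x,r)}$ on $B(x,r/2)$. By Kato's inequality and Bochner's formula this applies to $|H|$ if $H$ is a tensor with $\Delta H=0$, and to $|\nabla w|$ if $\Delta w$ is constant.
\item {\it Barriers}: if some point $q$ has $7r/6\leq d(x,q)\leq 2r$, there is a function $v$ on $B(x,r)$ with $0\leq v\leq Cr^{2}$ and $\Delta v\leq-1$ weakly. By Laplacian comparison one can take a multiple of $1-\exp(-Cd(q,\cdot)/r)$.
\end{itemize}
We also use the splitting maps of \cite{CC1} (see also \cite{CN}). For any $\ell\leq n$, hypotheses (a) and (c) give a harmonic map $u:B(x_{0},2)\to\bR^{\ell}$ with
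\begin{equation}\label{split}
|\nabla u|\leq C,\qquad \|\langle\nabla u_{a},\nabla u_{b}\rangle-\delta_{ab}\|_{2,B(x_{0},2)}+\|\nabla^{2}u\|_{2,B(x_{0},2)}\to0
\end{equation}
uniformly as $\delta\to0$. None of these facts requires a lower volume bound.

Here is the central result.

\begin{prop}
There is an $\eta=\eta(n)\in(0,1)$ with the following property. Suppose $\Ric\geq-(n-1)$, $r_{0}\leq1$ and $B(x,2r_{0})\neq X$. Let $w$ have constant Laplacian near $\overline{B(x,r_{0})}$, and assume that
\begin{gather}
r^{2}\|\Riem\|_{2,B(x,r)}\leq\eta\quad\mbox{for all }r\leq r_{0},\label{small}\\
r_{0}\|\nabla^{2}w\|_{1,B(x,r_{0})}<\eta\,\|\nabla w\|_{1,B(x,r_{0})}.\label{start}
\end{gather}
Then $\nabla w(x)\neq0$ and
$$|\nabla^{2}w(x)|\leq C\big(r_{0}^{-1}+M(x)^{1/2}\big)\,|\nabla w(x)|,$$
where $M(x)=\sup_{r\leq r_{0}}\|\Riem\|_{4/3,B(x,r)}$.
\end{prop}

The rest of this section explains how this leads to Theorem 2. Consider any sequence of pointed manifolds satisfying (a), (b), (c) with $\delta\to0$. We suppress the index, discard finitely many terms when convenient, and write
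$$B=B(x_{0},1),\qquad \Theta=\Theta(x_{0},1),\qquad E=\|\Riem\|_{m,B}.$$
It suffices to show that $1-\Theta\leq CE+o(1)$. We may assume $E\leq c_{0}$, for a small $c_{0}(n)\leq 1$ to be chosen, since otherwise this is trivial.

The area of the distance spheres about $x_{0}$, divided by that in the comparison space, is non-increasing in the radius. By (b), its averages over $[0,1]$ and $[1,2]$, with respect to the comparison volume, agree up to a factor $1+o(1)$. Hence
\begin{equation}\label{cone}
\Theta(x_{0},r)/\Theta\to1\qquad(0<r\leq2).
\end{equation}
In particular $X$ contains points at distance $7/4$ from $x_{0}$. If $n=2m$ we replace $X$ by $X\times\bR$. By (\ref{cone}) and Fubini's theorem this preserves the hypotheses, multiplies $\Theta$ by $1+o(1)$ and increases $E$ by at most a bounded factor. So from now on $n=2m+1+\ell$.

The next two lemmas are variants of results in \cite{CC1} and \cite{CCT}. Since we need them when $\Theta$ may tend to zero, we prove them in Section 4.1.

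\begin{lem}
There are smooth functions $f,u_{1},\dots,u_{\ell}$ on $B$, bounded by $C$ together with their gradients, such that $\Delta f=n$, $\Delta u_{a}=0$ and $f-d(x_{0},\cdot)^{2}/2\to0$ uniformly. Moreover, if $h=f-|u|^{2}/2$ and
\begin{align*}
e={}&|\nabla^{2}f-g|+|\nabla^{2}u|+\big||\nabla h|^{2}-2h\big|\\
&+\sum_{a}|\langle\nabla h,\nabla u_{a}\rangle|+\sum_{a,b}|\langle\nabla u_{a},\nabla u_{b}\rangle-\delta_{ab}|,
\end{align*}
then $\|e\|_{2,B}\to0$.
\end{lem}

Define $P=(h,u):B\to\bR^{n-2m}$ and let $J=|dh\wedge du_{1}\wedge\dots\wedge du_{\ell}|$ be its Jacobian. Then $J\leq C$ and $|J^{2}-2h|\leq Ce$. Let
$$Q=\{z=(s,y)\in\bR\times\bR^{\ell}:\ 1/100<s<1/50,\ |y|<1/10\}.$$
For $z\in Q$ we have $f<1/40$ on the set $\{h\leq s,\ u=y\}$, so this is a compact subset of $B(x_{0},1/4)$. Our slices are the fibres $\Sigma_{z}=P^{-1}(z)$. By Sard's theorem, almost every $\Sigma_{z}$ is a closed $2m$-manifold, possibly empty, bounding the compact odd-dimensional manifold $\{h\leq s,\ u=y\}$. Thus $\chi(\Sigma_{z})$ is even. Let $\sigma$ be the volume of the unit sphere $S^{2m}$.

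\begin{lem}
$\displaystyle\int_{Q}\big|\Vol\Sigma_{z}-\Theta\,\sigma\,(2s)^{m}\big|\,dz=o(\Theta).$
\end{lem}

At a point where $J\neq0$, write $\II$ for the second fundamental form of the fibre through that point.

\begin{prop}
If $c_{0}$ is small enough there is a measurable set $Q'\subset Q$ of regular values of $P$, with at least half the measure of $Q$, such that for each fixed $\tau>0$
$$\int_{P^{-1}(Q')\cap\{e>\tau\}}J\,|\II|^{2m}\leq\big(CE^{m}+o(1)\big)\Theta .$$
\end{prop}

We deduce this from Proposition 1 when $m\geq2$. Let $x\in P^{-1}(Q)$ and take $r_{0}\leq1/40$ so small that $h\geq1/200$ on $B(x,r_{0})$. Let $w=t_{0}f+\sum t_{a}u_{a}$, where $(t_{0},\dots,t_{\ell})$ is a unit vector. Then
$$\nabla w=t_{0}\nabla h+\sum(t_{a}+t_{0}u_{a})\nabla u_{a},$$
so $C\geq|\nabla w|^{2}\geq c-Ce$ on $B(x,r_{0})$. On this ball we therefore have $\|\nabla w\|_{1}\geq c-o(1)$ and $\|\nabla^{2}w\|_{1}\leq\sqrt n+o(1)$, with $c$ independent of $r_{0}$. So we can fix $r_{0}=r_{0}(n)$ such that (\ref{start}) holds for all such $x$ and $w$.

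Call $x\in P^{-1}(Q)$ {\it bad} if $r^{2}\|\Riem\|_{m,B(x,r)}>\eta$ for some $r\leq r_{0}$. The bad points form an open set. By doubling, such a ball satisfies
$$\int_{B(x,r)}|\Riem|^{m}\geq c\,r^{n-2m}\,\Vol B .$$
The Vitali lemma gives disjoint balls $B(x_{i},r_{i})$ of this kind such that the $B(x_{i},5r_{i})$ cover the bad set. Since $|\nabla P|\leq C$, the image of the bad set has measure at most $C\sum r_{i}^{n-2m}\leq CE^{m}$. Let $Q'$ be the complement of this image in $Q$. It has at least half the measure of $Q$ if $c_{0}$ is small.

As $m\geq2$, condition (\ref{small}) holds at each $x\in P^{-1}(Q')$. By Proposition 1 the vectors $\nabla f,\nabla u_{a}$ are independent at $x$, so $P$ is a submersion there. Each unit normal to the fibre at $x$ is $\nabla w(x)$ for some linear combination $w$ of $f$ and the $u_{a}$. As $w$ is constant on the fibre, the corresponding component of $\II$ is the restriction of $-\nabla^{2}w$. Hence
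$$|\II|^{2m}\leq C(1+M^{m})\quad\mbox{on }P^{-1}(Q').$$
Since $m>4/3$, the Hardy-Littlewood maximal theorem gives
$$\int_{B(x_{0},1/4)}M^{m}\leq C\int_{B}|\Riem|^{m}.$$
Also $\Vol\{e>\tau\}=o(\Theta)$. This proves Proposition 2 for $m\geq2$.

\medskip

Now we prove Theorem 2. The Chern-Gauss-Bonnet formula, which needs no orientation, reads
$$\frac{\chi(\Sigma_{z})}{2}=\frac{1}{\sigma}\int_{\Sigma_{z}}\cK ,$$
where $\cK$ is a homogeneous polynomial of degree $m$ in the curvature of $\Sigma_{z}$, equal to $1$ for the unit sphere. Let $\tau$ be small. At a point of $P^{-1}(Q)$ where $e\leq\tau$, the restrictions of $\nabla^{2}h$ and $\nabla^{2}u_{a}$ to the fibre are $g+O(\tau)$ and $O(\tau)$. So
$$\II=-(2h)^{-1/2}\,g\otimes\frac{\nabla h}{|\nabla h|}+O(\tau).$$
The Gauss equation therefore gives, on $P^{-1}(Q')$,
$$|\cK-(2h)^{-m}|\leq
\begin{cases}
C(\tau+|\Riem|+|\Riem|^{m})&\mbox{where }e\leq\tau,\\
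C(1+|\Riem|^{m}+|\II|^{2m})&\mbox{where }e>\tau.
\end{cases}$$
Using Lemma 2, the co-area formula and Proposition 2, we obtain
\begin{align*}
\int_{Q'}\Big|\frac{\chi(\Sigma_{z})}{2}-\Theta\Big|\,dz&\leq o(\Theta)+C\int_{P^{-1}(Q')}J\,|\cK-(2h)^{-m}|\\
&\leq\big(C\tau+CE+o(1)\big)\Theta .
\end{align*}
But $\chi(\Sigma_{z})/2$ is an integer, and every integer is at distance at least $\Theta(1-\Theta)$ from $\Theta$. Dividing by $\Theta$ gives $1-\Theta\leq C\tau+CE+o(1)$. Since $\tau$ is arbitrary, Theorem 2 follows.

\section{The main estimate}

\subsection{Strategy}

In this section we prove Proposition 1, assuming throughout that $\Ric\geq-(n-1)$. If $\Delta w$ is constant then $\Delta\nabla w=\Ric(\nabla w)$. Writing $A=\nabla^{2}w$ and commuting derivatives, with summation over $i$, we have
$$\nabla_{i}\nabla_{i}\nabla_{j}\nabla w=\nabla_{i}\big([\nabla_{i},\nabla_{j}]\nabla w\big)+[\nabla_{i},\nabla_{j}]\nabla_{i}\nabla w+\nabla_{j}\big(\Ric(\nabla w)\big).$$
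This has the form
\begin{equation}\label{hess}
\Delta A=T_{0}+\dv T_{1},\qquad|T_{0}|\leq C|\Riem||A|,\quad|T_{1}|\leq C|\Riem||\nabla w|.
\end{equation}
We will approximate $A$ by a harmonic tensor at each dyadic scale and add up the errors. The energy method would measure these errors by the $L^{2}$ norm of the curvature. That is not enough, because the maximal theorem would then fail for $m=2$. We have no co-ordinates in which to apply linear $L^{p}$ theory, so we reach the exponent $4/3$ by duality from an $L^{4}$ estimate.

\subsection{Harmonic approximation}

The first lemma is an integration by parts in the spirit of the elliptic estimates of \cite{C}.

\begin{lem}
Let $\Phi$ be a smooth tensor of rank one or two on $B(x,r)$ with $|\Phi|\leq1$. Then
$$r^{2}\|\nabla\Phi\|_{4,B(x,r/2)}^{2}\leq C\big(1+r^{2}\|\Riem\|_{2,B(x,r)}+r^{2}\|\Delta\Phi\|_{2,B(x,r)}\big).$$
\end{lem}

Rescale so that $r=1$. Take a cut-off function $\phi$ with compact support in $B(x,1)$, equal to $1$ on $B(x,1/2)$, with $|\nabla\phi|\leq3$. Put
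\begin{gather*}
I_{0}=\int_{B(x,1)}\big(1+|\Riem|^{2}+|\Delta\Phi|^{2}\big),\\
I_{1}=\int\phi^{4}|\nabla\Phi|^{4},\qquad I_{2}=\int\phi^{4}|\nabla^{2}\Phi|^{2}.
\end{gather*}
First,
$$I_{1}=-\int\big\langle\Phi,\dv(\phi^{4}|\nabla\Phi|^{2}\nabla\Phi)\big\rangle\leq CI_{1}^{1/2}I_{2}^{1/2}+CI_{1}^{3/4}I_{0}^{1/4},$$
so $I_{1}\leq C(I_{0}+I_{2})$. Next, the vector field $V_{i}=\langle\nabla_{j}\Phi,\nabla_{j}\nabla_{i}\Phi\rangle-\langle\nabla_{i}\Phi,\Delta\Phi\rangle$ has
$$\dv V=\langle\nabla_{i}\nabla_{j}\Phi,\nabla_{j}\nabla_{i}\Phi\rangle-|\Delta\Phi|^{2}+O(|\Riem||\nabla\Phi|^{2}).$$
The first term on the right equals $|\nabla^{2}\Phi|^{2}-\frac12\sum|[\nabla_{i},\nabla_{j}]\Phi|^{2}$, which is $|\nabla^{2}\Phi|^{2}+O(|\Riem|^{2})$. Multiplying by $\phi^{4}$ and integrating gives
$$I_{2}\leq CI_{0}+C\int\phi^{4}|\Riem||\nabla\Phi|^{2}+C\int\phi^{3}|\nabla\Phi||\nabla^{2}\Phi| .$$
The last term is at most $\frac12I_{2}+C\int\phi^{2}|\nabla\Phi|^{2}$. Thus $I_{2}\leq CI_{0}+C(I_{0}I_{1})^{1/2}$. Combining the two bounds we get $I_{1}\leq CI_{0}$, which is the assertion.

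\begin{lem}
Suppose $r\leq1$, $B(x,2r)\neq X$ and $r^{2}\|\Riem\|_{2,B(x,r)}\leq K$. Let $w$ have constant Laplacian on $B(x,r)$, with $|\nabla w|\leq L$. Then there is a tensor $H$ on $B(x,r/4)$ with $\Delta H=0$ and
$$\|\nabla^{2}w-H\|_{1,B(x,r/4)}\leq C(1+K)^{1/2}\,L\,r\,\|\Riem\|_{4/3,B(x,r)}.$$
\end{lem}

We may take $r=L=1$. Lemma 3, applied to $\nabla w$, gives
$$\|A\|_{4,B(x,1/2)}\leq C(1+K)^{1/2}.$$
Choose a smooth domain $\Omega$ with $B(x,3/4)\subset\Omega\Subset B(x,1)$. Let $\psi$ be a smooth cut-off function supported in $B(x,3/8)$ and equal to $1$ on $B(x,1/4)$. Solve the Dirichlet problem
$$\Delta A'=\psi T_{0}+\dv(\psi T_{1}),\qquad A'|_{\partial\Omega}=0 .$$
By (\ref{hess}), $H=A-A'$ is harmonic on $B(x,1/4)$.

To estimate $A'$, let $\Xi$ be any smooth $2$-tensor with compact support in $\Omega$ and $|\Xi|\leq1$. Solve $\Delta\Phi=\Xi$ with $\Phi|_{\partial\Omega}=0$. Kato's inequality gives $\Delta|\Phi|\geq-1$, so $|\Phi|\leq C$ by comparison with a barrier. Then Lemma 3 gives $\|\nabla\Phi\|_{4,B(x,3/8)}\leq C(1+K)^{1/2}$. By H\"older's inequality,
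\begin{align*}
\int_{\Omega}\langle A',\Xi\rangle&=\int\psi\big(\langle T_{0},\Phi\rangle-\langle T_{1},\nabla\Phi\rangle\big)\leq C\int_{B(x,3/8)}|\Riem|\,(|A|+|\nabla\Phi|)\\
&\leq C(1+K)^{1/2}\,\|\Riem\|_{4/3,B(x,1)}\,\Vol B(x,1).
\end{align*}
Taking the supremum over $\Xi$ and using doubling proves the lemma.

\subsection{The main argument}

We now prove Proposition 1. Rescale so that $r_{0}=1$. For $j\geq0$ put $r_{j}=2^{-j}$, $B_{j}=B(x,r_{j})$ and
$$a_{j}=\|\nabla w\|_{1,B_{j}},\qquad b_{j}=\|\nabla^{2}w\|_{1,B_{j}},\qquad\kappa_{j}=\|\Riem\|_{4/3,B_{j}}.$$
By doubling, each of these grows by at most a factor $C$ when $j$ increases by one. The hypotheses give $b_{0}<\eta a_{0}$ and $\kappa_{j}\leq\eta r_{j}^{-2}$. The constants $C$ below do not depend on $\eta$.

By the mean value inequality $|\nabla w|\leq Ca_{j}$ on $B_{j+1}$. So Lemma 4 provides a harmonic tensor $H_{j}$ on $B_{j+3}$ with
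$$\|A-H_{j}\|_{1,B_{j+3}}\leq Cr_{j}\kappa_{j}a_{j}.$$
The mean value inequality for harmonic tensors now shows that
$$|H_{0}|\leq C(b_{0}+\kappa_{0}a_{0})\ \mbox{ on }B_{4},\qquad|H_{j+1}-H_{j}|\leq Cr_{j}\kappa_{j}a_{j}\ \mbox{ on }B_{j+5}.$$
Summing these bounds controls $H_{j}$ on $B_{j+4}$, and hence $b_{j+4}$. Using doubling for $b_{1},b_{2},b_{3}$, we obtain for all $j$
\begin{equation}\label{bj}
b_{j}\leq Cb_{0}+C\sum_{i\leq j}r_{i}\kappa_{i}a_{i}.
\end{equation}
On the other hand the Poincar\'e inequality, applied to $|\nabla w|$, gives
\begin{equation}\label{aj}
|a_{j+1}-a_{j}|\leq Cr_{j}b_{j}.
\end{equation}

We claim first that, if $\eta$ is small, the $a_{j}$ vary slowly:
\begin{equation}\label{slow}
2^{-1/2}a_{j}\leq a_{j+1}\leq2^{1/2}a_{j}.
\end{equation}
Suppose this holds for all indices less than $j$. Then $a_{i}\leq2^{(j-i)/2}a_{j}$ for $i\leq j$, and (\ref{bj}) yields
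$$r_{j}b_{j}\leq C\eta\sum_{i\leq j}2^{i-j}a_{i}\leq C\eta a_{j}.$$
By (\ref{aj}) we get (\ref{slow}) for the index $j$, and the claim follows by induction.

Next we split the sum in (\ref{bj}) at the scale determined by the maximal function, as in Hedberg's treatment of Riesz potentials \cite{H}. Since the metric is smooth, $M(x)$ is finite. Let $N\geq0$ be the least integer with $r_{N}^{2}M(x)\leq\eta$, so that
$$r_{N}^{-1}\leq1+2(M(x)/\eta)^{1/2}.$$
Using $\kappa_{i}\leq\eta r_{i}^{-2}$ for $i\leq N$, and $\kappa_{i}\leq M(x)\leq\eta r_{N}^{-2}$ for $i>N$, we have
$$r_{i}\kappa_{i}\leq\eta\,r_{N}^{-1}2^{-|i-N|}.$$
Likewise $b_{0}\leq\eta\,r_{N}^{-1}2^{-N}a_{0}$. By (\ref{slow}), $a_{N}>0$ and $a_{i}\leq2^{|i-N|/2}a_{N}$. So (\ref{bj}) gives the uniform bound
$$b_{j}\leq C\eta\,r_{N}^{-1}a_{N}\qquad\mbox{for all }j.$$
Summing (\ref{aj}) from $N$ onwards, we find that $|a_{j}-a_{N}|\leq C\eta a_{N}\leq a_{N}/2$ for all $j\geq N$, if $\eta$ is small. Finally let $j\to\infty$. Then $a_{j}\to|\nabla w(x)|$ and $b_{j}\to|\nabla^{2}w(x)|$, so
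$$|\nabla w(x)|\geq a_{N}/2>0,\qquad|\nabla^{2}w(x)|\leq C\eta\,r_{N}^{-1}|\nabla w(x)| .$$
This proves Proposition 1.

\section{Completion of the proofs}

\subsection{The slices: proofs of Lemmas 1 and 2}

We return to the sequence of Section 2. Put $f_{0}=d(x_{0},\cdot)^{2}/2$. By Laplacian comparison there are numbers $\gamma\to0$ such that $\nu=(n+\gamma)\,d{\rm vol}-\Delta f_{0}$ is a non-negative measure on $B(x_{0},2)$. We have
$$\int_{B(x_{0},2)}(2-f_{0})\,d\nu=\int_{B(x_{0},2)}\big((n+\gamma)(2-f_{0})-2f_{0}\big).$$
In Euclidean space, with $\gamma=0$, the right hand side vanishes. By (\ref{cone}) it is therefore $o(\Theta)$, and so $\nu(B(x_{0},3/2))=o(\Theta)$.

Solve $\Delta f=n$ on $B(x_{0},3/2)$ with $f-f_{0}\in W^{1,2}_{0}$. A barrier shows that the first Dirichlet eigenvalue of this ball is at least $c$, and that $|f|\leq C$. Since $\Delta(f-f_{0})=\nu-\gamma\,d{\rm vol}$, we get
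$$c\int|f-f_{0}|^{2}\leq\int|\nabla(f-f_{0})|^{2}=o(\Theta).$$
The mean value inequality gives $|\nabla f|\leq C$ on $B(x_{0},7/5)$. It follows that, on $B(x_{0},5/4)$, we have $f-f_{0}\to0$ uniformly and $\||\nabla f|^{2}-2f\|_{2}\to0$. Bochner's formula reads
$$\tfrac12\Delta(|\nabla f|^{2}-2f)=|\nabla^{2}f-g|^{2}+\Ric(\nabla f,\nabla f).$$
By \cite{CC1} there is a cut-off function supported in $B(x_{0},5/4)$, equal to $1$ on $B$, whose Laplacian is bounded by $C$. Integrating against it shows that $\|\nabla^{2}f-g\|_{2,B}\to0$.

Take $u$ as in (\ref{split}), and add constants so that each $\langle\nabla f,\nabla u_{a}\rangle-u_{a}$ has mean zero on $B$. Then $|u|\leq C$. The gradient of $\langle\nabla f,\nabla u_{a}\rangle-u_{a}$ is
$$(\nabla^{2}f-g)(\nabla u_{a})+\nabla^{2}u_{a}(\nabla f).$$
By the Poincar\'e inequality the function tends to zero in $\|\cdot\|_{1,B}$ and, being bounded, also in $\|\cdot\|_{2,B}$. Substituting $\nabla h=\nabla f-\sum u_{a}\nabla u_{a}$ in the remaining terms of $e$ completes the proof of Lemma 1.

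\medskip

For Lemma 2, let $\mu$ be any subsequential limit of the probability measures $P_{*}(d{\rm vol}/\Vol B)$. By (\ref{cone}) and Lemma 1, $\mu$ is concentrated on the open set $U=\{2s+|y|^{2}<1\}$. It is supported in $\{s\geq0\}$, since $2h\geq-e$. For $\phi\in C_{c}^{\infty}(U)$ the function $\phi(P)$ eventually has compact support in $B$. Note that $\Delta h=2m+1+O(e)$. Integrating the divergences of $\phi(P)\nabla u_{a}$ and $\phi(P)\nabla h$, and passing to the limit, gives
$$\int\frac{\partial\phi}{\partial y_{a}}\,d\mu=0,\qquad\int\Big(2s\frac{\partial\phi}{\partial s}+(2m+1)\phi\Big)d\mu=0 .$$
The first equation says that on $U$ the measure $\mu$ is the product of a measure in $s$ with $dy$. The second makes that measure a multiple of $s^{m-1/2}ds$ on $s>0$, and excludes an atom at $s=0$. The total mass fixes the multiple, so $\mu$ is the same as for Euclidean space:
$$\mu=\omega_{n}^{-1}\sigma\,(2s)^{m-1/2}\,ds\,dy\qquad\mbox{on }U\cap\{s>0\}.$$

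It remains to improve weak convergence to convergence in $L^{1}$. The measures $\beta=P_{*}(J^{2}d{\rm vol}/\Vol B)$ converge weakly to $2s\mu$. Let $(G^{ab})$ be the adjugate of the matrix $(\langle\nabla P_{a},\nabla P_{b}\rangle)$ and put $V_{b}=\sum_{a}G^{ab}\nabla P_{a}$. Then $dP_{a}(V_{b})=J^{2}\delta_{ab}$ and $|\dv V_{b}|\leq C(1+e)$. So for $\phi\in C_{c}^{\infty}(Q)$
$$\Big|\int\partial_{b}\phi\,d\beta\Big|=\frac{1}{\Vol B}\Big|\int_{B}\phi(P)\,\dv V_{b}\Big|\leq C\sup|\phi| .$$
Thus the measures $\beta$ have densities bounded in $BV(Q)$, and by compactness these converge in $L^{1}(Q)$. On $P^{-1}(Q)$ we have $|J-(2h)^{-1/2}J^{2}|\leq Ce$. Hence the density of $P_{*}(J\,d{\rm vol}/\Vol B)$ converges in $L^{1}(Q)$ to $\omega_{n}^{-1}\sigma(2s)^{m}$. By the co-area formula this density is $\Vol\Sigma_{z}/(\omega_{n}\Theta)$, which proves Lemma 2.

\subsection{Proof of Theorem 1}

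Recall from \cite{Co,CC2} that a sequence of $n$-manifolds with $\Ric\geq-(n-1)$ whose limit has positive $\cH^{n}$ measure is non-collapsed, and that the volumes of balls then converge to the $\cH^{n}$ measures of the limiting balls.

Let $\delta_{0}\leq1/2$ be the number given by Theorem 2 for $\epsilon=(1-\theta_{0})/2$, and put $r=\delta_{0}/n$. Consider any sequence of balls $B(x_{0},1)$ converging to $B_{Z}$. Both $\Theta(x_{0},r)$ and $\Theta(x_{0},2r)$ tend to $\theta$. Since $n-k\geq\ell$, the metrics $r^{-2}g$ eventually satisfy (a), (b), (c) with $\delta=\delta_{0}$. So eventually
$$\int_{B(x_{0},r)}|\Riem|^{m}\geq c\,(1-\theta_{0})^{m}r^{n-2m}\,\theta .$$
As $r$ depends only on $n$ and $\theta_{0}$, this proves Theorem 1.

\subsection{Limit spaces: proof of Theorem 3}

We need three further facts from \cite{Co,CC1,CC2}; see also \cite{CN} for the last.
\begin{itemize}
\item At each point $y$ of a non-collapsed limit, every tangent cone is a metric cone of density $\theta(y)=\lim_{r\to0}\cH^{n}(B(y,r))/\omega_{n}r^{n}$, and $\theta(y)<1$ exactly on $S$. The points at which no tangent cone splits off $\bR^{j}$ form a set of dimension at most $j-1$.
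\item A ball with almost non-negative Ricci curvature and almost Euclidean volume is Gromov-Hausdorff close to a Euclidean ball.
\item Suppose $\Ric\geq-\delta$ and there is a harmonic map $u:B(x,1)\to\bR^{n}$ with $|\nabla u|\leq C$ whose Gram matrix $G=(\langle\nabla u_{a},\nabla u_{b}\rangle)$ has $\|G-I\|_{1,B(x,1)}\leq\delta$. Then the distance from $B(x,c)$ to a Euclidean ball tends to zero with $\delta$.
\end{itemize}
Theorem 2 says little when the density is close to $1$, so we first exclude that possibility.

\begin{lem}
There is a $\theta_{1}(n)<1$ with the following property. Suppose $(X_{i},x_{i})$ have $\Ric\geq-o(1)$ and converge to a cone of density $\theta>\theta_{1}$, based at its vertex. If $\|\Riem\|_{2,B(x_{i},1)}$ is bounded and $\|\Riem\|_{4/3,B(x_{i},1)}\to0$, then the cone is $\bR^{n}$.
\end{lem}

Let $\tau=\tau(n)>0$ be small. If $\theta_{1}$ is close enough to $1$, the second fact and (\ref{split}) give harmonic maps $u:B(x_{i},1)\to\bR^{n}$ with $|\nabla u|\leq C$ and $\|G-I\|_{1}+\|\nabla^{2}u\|_{1}\leq\tau$. By Lemma 4, $\nabla^{2}u$ differs from a harmonic tensor by $o(1)$ in $\|\cdot\|_{1,B(x_{i},1/4)}$. The mean value inequality and doubling then give, for each fixed $r\leq1$,
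$$\|\nabla^{2}u\|_{1,B(x_{i},r)}\leq C\tau+o(1).$$
Let $G_{r}$ be the mean of $G$ over $B(x_{i},r)$. By the Poincar\'e inequality
$$\|G-G_{r}\|_{1,B(x_{i},r)}\leq C\tau r+o(1),$$
and summing over dyadic radii gives $|G_{r}-I|\leq C\tau+o(1)\leq1/2$. So $G_{r}^{-1/2}u$ is harmonic, has gradient bounded by $C$, and has Gram matrix within $Cr+o(1)$ of $I$ in mean on $B(x_{i},r)$. Apply the third fact at scale $r$, letting $i\to\infty$ and then $r\to0$. The tangent cone of the limit at its vertex is $\bR^{n}$, which proves the lemma.

\medskip

For a finite measure $\mu$ on $B_{\infty}=B(x_{\infty},1)$ write
$$D_{\mu}(y)=\limsup_{r\to0}r^{2m-n}\mu(B(y,r)).$$
The standard density theorem \cite[Section 2.4]{AT} says that if $D_{\mu}\geq t$ on a Borel set $F$ then
\begin{equation}\label{dens}
t\,\cH^{n-2m}(F)\leq C\mu(F).
\end{equation}
In Theorem 3 we may suppose that the lower limit is a finite limit. Passing to a subsequence, the measures $|\Riem|^{m}d{\rm vol}$ converge on $B_{\infty}$ to a measure $\mu$, and the measures $|\Riem|^{4/3}d{\rm vol}$ also converge. Since $m>4/3$, H\"older's inequality and volume convergence show that the second limit is $\rho^{4/3}\cH^{n}$ for some $\rho\in L^{m}$. Put $\mu'=\rho^{m}\cH^{n}$.

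For $\cH^{n-2m}$-almost every $y$, some tangent cone splits off $\bR^{n-2m}$, and by (\ref{dens}) $D_{\mu}(y)$ is finite. Also $D_{\mu'}(y)=0$ for $\cH^{n-2m}$-almost every $y$. Indeed, for $t>0$ the set $\{D_{\mu'}\geq t\}$ has finite $\cH^{n-2m}$ measure by (\ref{dens}). It is thus null for $\mu'$, and by (\ref{dens}) again it is null for $\cH^{n-2m}$.

Let $y\in S\cap B_{\infty}$ have these three properties. A diagonal sequence of rescalings of the $X_{i}$ converges to the tangent cone in question and satisfies (a), (b), (c) with $\delta\to0$. We can choose it so that, on the unit balls,
$$\theta(y)\limsup\|\Riem\|_{m}^{m}\leq CD_{\mu}(y),\qquad\theta(y)\limsup\|\Riem\|_{4/3}^{m}\leq CD_{\mu'}(y)=0 .$$
Lemma 5 shows that $\theta(y)\leq\theta_{1}$, and then Theorem 2 gives $D_{\mu}(y)\geq c\,\theta(y)$. By doubling, $\theta(y)\geq c\,\cH^{n}(B_{\infty})$. So (\ref{dens}) yields
$$\cH^{n-2m}(S\cap B_{\infty})\leq C\mu(B_{\infty})/\cH^{n}(B_{\infty}),$$
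which implies Theorem 3.

\section{Codimension 2}

It remains to prove Proposition 2 for $m=1$, when the slices are surfaces. In this case no bound on $E$ is needed and $Q'$ can be the set of all regular values. An estimate of this kind goes back to \cite{CCT}. We use the Laplacian of the Jacobian, following Cheeger and Naber \cite{CN}.

Where $J\geq1/20$ we have $|\II|\leq C(1+e)$, so this region contributes $o(\Theta)$ to the integral over $\{e>\tau\}$. For the rest, let $\alpha=df\wedge du_{1}\wedge\dots\wedge du_{\ell}$, so that $|\alpha|=J$. The Laplacian of $\alpha$ consists of terms quadratic in the Hessians, and Ricci terms. The inner product of the latter with $\alpha$ is $J^{2}$ times the trace of $\Ric$ on the normal space of the fibre. Hence
$$\langle\Delta\alpha,\alpha\rangle\geq-CJ(1+e^{2}).$$
Also, where $J\neq0$,
$$|\nabla\alpha|^{2}=|\nabla J|^{2}+J^{2}|\nabla(\alpha/J)|^{2}\geq|\nabla J|^{2}+J^{2}|\II|^{2}.$$
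So for $\lambda>0$ the smooth function $J_{\lambda}=(J^{2}+\lambda^{2})^{1/2}$ satisfies
$$\Delta J_{\lambda}\geq J_{\lambda}^{-1}J^{2}|\II|^{2}-C(1+e^{2}),\qquad|\nabla J_{\lambda}|\leq C(1+e),$$
where the term involving $\II$ is read as zero if $J=0$.

Take a fixed cut-off function $\phi$ with compact support in $U\cap\{s>1/200\}$, equal to $1$ on $Q$. Take another, $\psi$, equal to $1$ on $[0,1/400]$ and to $0$ on $[1/200,\infty)$. Put $\xi=\phi(P)\psi(J^{2})$, so that $|\nabla\xi|\leq C(1+e)$. On the support of $\xi$ we have $2h-J^{2}\geq1/200$, and therefore $e\geq c$. Multiplying the differential inequality by $\xi$, integrating by parts and letting $\lambda\to0$, we get
$$\int_{P^{-1}(Q)\cap\{0<J<1/20\}}J|\II|^{2}\leq C\int_{\{e\geq c\}}(1+e^{2})=o(\Theta).$$
This completes the proof of Proposition 2, and with it the proofs of all three theorems.

\section{Examples}

In the first three examples we take a complete manifold with $\Ric\geq0$, multiply by a Euclidean factor to reach dimension $n$, and scale lengths by $\lambda\to0$.

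\medskip

{\it The exponent and the number of Euclidean factors.} For $m\geq2$ take Calabi's Ricci-flat metric \cite{Ca} asymptotic to ${\bf C}^{m}/{\bf Z}_{m}$, whose curvature is $O(r^{-2m-2})$. For $m=1$ take a two-dimensional cone with its tip rounded off. The limit has density less than $1$ and splits off $\bR^{n-2m}$, while the integral of $|\Riem|^{p}$ over the unit ball tends to zero for each $0<p<m$. So the exponent cannot be lowered. If $\ell\geq1$, the same example with $m+1$ in place of $m$ shows that $\ell$ cannot be replaced by $\ell-1$.

\medskip

{\it The linear dependence.} For $0<t<1/2$ give $\bR^{2m+1}$ the metric
$$dr^{2}+\big((1-t)r+t\tanh r\big)^{2}g_{S^{2m}}.$$
Its sectional curvatures lie between $0$ and $Ct/r^{2}$. Thus $\|\Riem\|_{m,B}\leq Ct$ for all $\lambda$, while $1-\Theta\to1-(1-t)^{2m}\geq t$.

\medskip

{\it The normalisation by volume.} Let $m\geq3$ and $p=2m-3$. On $\bR^{p+1}\times S^{3}$ take the metric $dr^{2}+a^{2}g_{S^{p}}+b^{2}g_{S^{3}}$, where
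$$a=\sqrt{\frac{1+r^{2}}{3}}\,\sin(\sqrt3\arctan r),\qquad b=t\sqrt{1+r^{2}}.$$
Writing $v=(1+r^{2})^{-1}$, one finds that $a''/a=-2v^{2}$, $b''/b=v^{2}$ and
$$\frac{1-a'^{2}}{a^{2}}\geq2v,\qquad\frac{1-b'^{2}}{b^{2}}\geq(t^{-2}-1)v,\qquad\frac{a'b'}{ab}\leq v .$$
So the Ricci curvatures in the three kinds of direction are at least
$$(2p-3)v^{2},\qquad(2p-5)v,\qquad(2t^{-2}-3-p)v .$$
These are positive for a fixed small $t$. Both $a$ and $b$ grow linearly, and $|\Riem|\leq Cv$. Now divide by the free action of a cyclic subgroup of $S^{3}$ of order $q$. The limit cone has density $\theta=c/q$, and as $\lambda\to0$ the integral of $|\Riem|^{m}$ over the unit ball is eventually at most $C/q$. Hence, for $k=2m+1$, the factor $\theta$ in Theorem 1 has the right order, and the average in Theorem 2 cannot be replaced by an integral.

\medskip

{\it The Ricci curvature.} If $2m<n$ the lower bound cannot simply be omitted. Take a finite union of free $\Gamma$-orbits which is $\epsilon$-dense in a large ball in $\bR^{n}$, and join the points of each orbit by handles of size $\lambda$. Each handle contributes $O(\lambda^{n-2m})$ to the integral of $|\Riem|^{m}$. Letting $\lambda\to0$ and then $\epsilon\to0$, we obtain non-collapsed manifolds whose unit balls converge to the unit ball in $(\bR^{k}/\Gamma)\times\bR^{n-k}$, while this integral tends to zero.

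\end{document}
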